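\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{case}{Case}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Contractions and field coloring]{Contractions and field coloring of $K_5$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbb F$ be a field, and let every edge $e=xy$ of a graph carry a condition $a_ef(x)+b_ef(y)+c_e\neq0$, where $a_e,b_e\neq 0$. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c proved that a $K_5$-minor-free graph on $n$ vertices has at least $5^{n/4}$ colorings $f$ meeting these conditions, from any lists of five elements of $\mathbb F$.

We give a short, self-contained proof of this theorem. One coloring is found by an induction with two cases, which needs no structure theorem, no planarity, no analysis of separators, and no Combinatorial Nullstellensatz. The count then follows by division of polynomials.
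\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite simple graph whose edges are oriented and labeled by elements of an Abelian group $\Gamma$. In a \emph{$\Gamma$-coloring}, a notion due to Jaeger, Linial, Payan, and Tarsi~\cite{JLPT}, the vertices receive elements of $\Gamma$ so that the difference along each edge avoids its label. Langhede and Thomassen~\cite{LT} showed that for $\Gamma=\mathbb Z_5$, a planar graph on $n$ vertices always has at least $2^{n/9}$ such colorings.

Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c~\cite{BGGSZ} improved this result in the following setting. Let $\mathbb F$ be a field. An \emph{edge labeling} gives each edge $e=xy$ a triple $(a_e,b_e,c_e)\in\mathbb F^3$ with $a_e,b_e\neq0$. A \emph{coloring} is a map $f\colon V(G)\to\mathbb F$ such that $a_ef(x)+b_ef(y)+c_e\neq0$ on all edges. The graph is \emph{$\mathbb F$-$k$-choosable} if, for every edge labeling and all lists $L(u)\subseteq\mathbb F$ of size $k$, some coloring has $f(u)\in L(u)$ for all $u$.

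\begin{theorem}[\cite{BGGSZ}]\label{main}
Let $\mathbb F$ be a field with at least $5$ elements. Every $K_5$-minor-free graph on $n$ vertices is $\mathbb F$-$5$-choosable, and has at least $5^{n/4}$ colorings for each edge labeling and each assignment of lists of size $5$.
\end{theorem}

The difficulty lies in finding one coloring. In~\cite{BGGSZ} this is done by adapting Zhu's algebraic version~\cite{Zhu} of Thomassen's planar induction~\cite{Thomassen}, and then applying Wagner's structure theorem~\cite{Wagner} and the Combinatorial Nullstellensatz. Zhu's result now has simpler proofs~\cite{GuZhu,KP}, but they concern only planar graphs. Li and Wang~\cite{LiWang} obtain a coloring without algebra, again from the planar induction and Wagner's theorem.

The closest work to ours is that of Wood and Linusson~\cite{WL}, who proved ordinary $5$-choosability of $K_5$-minor-free graphs without Wagner's theorem. Their proof has nine cases, several of them devoted to small separators, and uses a characterization of rooted $K_3$-minors proved by a separate induction. We borrow their idea of replacing the outer face by the neighborhood of one vertex, into which other vertices are contracted. We also use Thomassen's device of reserving two colors for a vertex.

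The new step is to grow a set greedily until each remaining vertex has at most one neighbor in it. Once colored, this set costs each remaining vertex at most one color, so it can be contracted to a single precolored vertex. This one operation replaces all the work with chords, separators, and clique-sums. The passage from one coloring to many follows~\cite{BGGSZ} and rests on a special case of a theorem of Alon and F\"uredi~\cite{AF}. Everything we use is proved below.

\section{The results}

\subsection{Conflicts and contractions}
Two colors at the ends of an edge \emph{conflict} if together they violate the condition on that edge. Since $a_e,b_e\neq 0$,
\begin{equation}\label{conflict}
\text{a color at one end of an edge conflicts with at most one color at the other.}
\end{equation}

A set $K$ of vertices is \emph{connected} if $G[K]$ is connected. We then write $G/K$ for the simple graph obtained by contracting $K$ to one vertex. Subgraphs and contractions of $K_5$-minor-free graphs are $K_5$-minor-free. Beyond this, we need only one fact about these graphs.

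\begin{lemma}\label{grow}
Let $yzv$ be a triangle in a $K_5$-minor-free graph $G$, and let $Q$ be a clique of $G-\{z,v\}$ with $y\in Q$ and $|Q|\leqslant2$. Then $G-\{z,v\}$ has a connected set $K\supseteq Q$ such that
\begin{enumerate}
\item[(i)] every vertex outside $K\cup\{z,v\}$ has at most one neighbor in $K$;
\item[(ii)] at most one vertex of $K\setminus\{y\}$ is adjacent to both $z$ and $v$.
\end{enumerate}
\end{lemma}

The construction of $K$ is the process known as $2$-neighbor bootstrap percolation. Property (ii) reflects the fact that any three vertices of a $2$-connected graph root a $K_3$-minor~\cite{WL}, but here the minor can be seen directly.

\begin{proof}
If $Q=\{y\}$, take $K=Q$. Otherwise write $Q=\{u_1,u_2\}$ with $u_1=y$. As long as possible, extend the sequence $u_1,u_2,\dots$ by a new vertex of $G-\{z,v\}$ having at least two neighbors among the earlier terms. The resulting set $K$ is connected and satisfies (i).

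Suppose that $u_i$ and $u_j$, with $2\leqslant i<j$, are both adjacent to $z$ and $v$. Starting at $u_i$, keep stepping to an earlier neighbor other than $u_1$ until $u_2$ is reached, and then step to $u_1$. This gives a path $P$ from $u_i$ to $u_1$ that contains $u_2$ and avoids $u_j$. Let $D$ be the component of $G[K]-V(P)$ containing $u_j$. The earliest vertex of $D$ has two earlier neighbors. They are not in $D$, so they lie on $P$. Delete an edge of $P$ between them. The two resulting paths and $D$ are disjoint, connected, and pairwise adjacent, and each contains one of $u_1,u_i,u_j$. Together with $z$ and $v$ they form a $K_5$-minor, a contradiction.
\end{proof}

\subsection{Field coloring of $K_5$-minor-free graphs}
A \emph{root} of $G$ is a pair $(R,z)$, where $R$ is a clique with at most three vertices and $z\in R$. The \emph{cost} $r(u)$ of a vertex $u\notin R$ is the number of its neighbors in $R$, with $z$ counted twice. Thus $r(u)\leqslant4$. The root is never colored. It only records how many colors the other vertices may have lost.

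\begin{theorem}\label{rooted}
Let $G$ be a connected $K_5$-minor-free graph with a root $(R,z)$. For every edge labeling of $G-R$ and all lists with $|L(u)|\geqslant5-r(u)$, the graph $G-R$ has a coloring from these lists.
\end{theorem}

\begin{proof}
We use induction on the number of vertices of $G-R$; if there are none, there is nothing to prove. Each application of the inductive hypothesis will be to a connected minor of $G$ whose part outside the root is a proper induced subgraph of $G-R$. That part keeps its edge labels.

\begin{case}\label{cheap}
Every vertex of $G-R$ has cost at most $2$.
\end{case}

Choose a vertex $v\notin R$ with a neighbor in $R$. Color it from its list, and delete the conflicting colors from the lists of its neighbors. Contract $R$ to a vertex named $z$, and take $(\{z,v\},z)$ as the new root. The new $z$ contributes $2$ to every cost that was positive, which covers the old cost. The vertex $v$ contributes $1$ to the cost of each neighbor, which covers the deleted color. Induction now colors the remaining vertices.

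\begin{case}\label{costly}
Some vertex $v$ of $G-R$ has cost at least $3$.
\end{case}

Then $v$ is adjacent to $z$ and to another vertex $y\in R$. Let $K$ be given by Lemma~\ref{grow} for $Q=R\setminus\{z\}$. We first color $(K\setminus R)\cup\{v\}$, and then the rest.

\smallskip
\emph{Step 1: contract $zv$.} Divide the neighbors of $v$ in $K\setminus R$ into the set $T$ of those adjacent to $z$ and the set $S$ of the others. By (ii), $|T|\leqslant1$. If $|T|=1$, then (ii) also shows that $v$ has no neighbor in $R\setminus\{y,z\}$, so $r(v)=3$. In either case $5-r(v)\geqslant|T|+1$, and we reserve $|T|+1\leqslant2$ colors of $L(v)$. From the list of each vertex of $S$, delete the at most two colors that conflict with a reserved color.

In $G[K\cup\{z,v\}]$, contract the edge $zv$ to a vertex named $z$, and keep the root $(R,z)$. Costs rise by $2$ on $S$ and are unchanged elsewhere, so induction colors $K\setminus R$ from the reduced lists. The vertices of $S$ conflict with no reserved color, and those of $T$ conflict with at most $|T|$ of them. Give $v$ a reserved color that remains.

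\smallskip
\emph{Step 2: contract $K$.} Return to $G$. From the list of each vertex $u\notin K\cup\{z,v\}$, delete the colors that conflict with its colored neighbors. In $G/K$, call the contracted vertex $y$ and take the root $(\{y,z,v\},z)$. By (i), the contraction merges no two edges at $u$. Hence the new cost of $u$ equals $r(u)$ plus the number of its colored neighbors. This covers the deleted colors, and induction completes the coloring.
\end{proof}

\subsection{The number of colorings}
We need two known facts. The first is usually deduced from Wagner's theorem, but it also follows from Lemma~\ref{grow}.

\begin{lemma}\label{edges}
A $K_5$-minor-free graph $G$ on $n\geqslant3$ vertices has at most $3n-6$ edges.
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that $n\geqslant4$ and that $G$ has an edge. If some edge lies in at most two triangles, contracting it removes one vertex and at most three edges, and we are done.

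Otherwise choose a triangle $yzv$ and a common neighbor $x\neq v$ of $y$ and $z$. Apply Lemma~\ref{grow} with $Q=\{x,y\}$, and put $k=|K|\geqslant 2$. By (ii), some common neighbor of $z$ and $v$ lies outside $K$. So induction applies to both $H=G[K\cup\{z,v\}]$ and $G/K$, and (i) gives
\[
|E(G)|=|E(H)|+|E(G/K)|-3\leqslant 3k+(3n-3k-3)-3=3n-6.\qedhere
\]
\end{proof}

The second is the consequence of the Alon--F\"uredi theorem~\cite{AF} used in~\cite{BGGSZ}. Proofs by division, like the one below, appear in~\cite{BCPS,BGGSZ}.

\begin{lemma}\label{count}
Let $B=A_1\times\dots\times A_n$, where each $A_i\subseteq\mathbb F$ has five elements. If a polynomial $P\in\mathbb F[x_1,\dots,x_n]$ of degree at most $d$ is non-zero at some point of $B$, then it is non-zero at no fewer than $5^{n-d/4}$ points of $B$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $B'=A_1\times\dots\times A_{n-1}$. Let $J$ be the set of those $a\in A_n$ for which $P$ vanishes on all of $B'\times\{a\}$, and let $j=|J|\leqslant4$. Division by $g=\prod_{a\in J}(x_n-a)$ gives $P=gP_1+P_2$, where $\deg P_1\leqslant d-j$ and $P_2$ has degree less than $j$ in $x_n$. Substituting any point of $B'$ turns $P_2$ into a polynomial in $x_n$ with $j$ roots, which must be zero. Thus $P=gP_1$ on $B$.

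For each of the $5-j$ elements $a\in A_n\setminus J$, induction applies to $P_1(x_1,\dots,x_{n-1},a)$. So the number of points of $B$ at which $P$ is non-zero is at least
\[
(5-j)\,5^{\,n-1-(d-j)/4}\geqslant5^{\,n-d/4}.
\]
Here we used $5-j\geqslant5^{1-j/4}$, which is an equality at $j=0$ and $j=4$ and holds in between by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a $K_5$-minor-free graph $G$ on $n$ vertices, an edge labeling, and lists of size $5$. In each component, color one vertex $z$, delete the conflicting colors from the lists of its neighbors, and apply Theorem~\ref{rooted} with the root $(\{z\},z)$. This gives a coloring of $G$ from the lists.

Now regard the vertices as variables. The colorings from the lists are exactly the points in the product of the lists at which
\[
P=\prod_{e=xy\in E(G)}(a_ex+b_ey+c_e)
\]
is non-zero, and we have just found one. Also $\deg P=|E(G)|\leqslant3n$, by Lemma~\ref{edges} if $n\geqslant 3$ and trivially otherwise. Lemma~\ref{count} gives at least $5^{n-3n/4}=5^{n/4}$ colorings.
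\end{proof}

\section{Discussion}
The proof of Theorem~\ref{rooted} uses the field only through property~\eqref{conflict}. This is the defining property of the \emph{correspondence colorings} of Dvo\v{r}\'ak and Postle~\cite{DP}, in which the conflicts on each edge form an arbitrary matching between the two lists. The same proof therefore gives the theorem of Li and Wang~\cite{LiWang} that $K_5$-minor-free graphs have correspondence colorings from lists of size $5$. This includes their $5$-choosability, due to \v{S}krekovski~\cite{Skrekovski}, and their $\Gamma$-$5$-choosability for every Abelian group $\Gamma$ of order at least $5$, due to Chuang, Lai, Omidi, Wang, and Zakeri~\cite{CLOWZ}.

The count, in contrast, needs the conflicts on each edge to be described by a polynomial of degree one. For correspondence colorings of planar graphs, Dvo\v{r}\'ak and Smith-Roberge~\cite{DSR} recently obtained the bound $2^{n/7}$ by other methods. We do not know whether the bound of Theorem~\ref{main} survives without the field.

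\begin{problem}
Does every $K_5$-minor-free graph on $n$ vertices have at least $5^{n/4}$ correspondence colorings, for all lists of size $5$ and all matchings between them?
\end{problem}

\end{document}
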